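\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\sm}{sum}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rainbow Tur\'an numbers for trees\\ and for the path of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many edges $k$ graphs $G_1,\dots,G_k$ on the same $n$ vertices can have if no copy of a given tree takes its edges from pairwise different graphs.

For $\sum_i e(G_i)$ we treat every tree. If the tree has $\ell$ edges and $\ell\le k\le n-1$, the maximum is exactly $(\ell-1)\binom n2$. For $k\ge n$ we give an upper bound which is attained whenever $\ell$ divides $n$. Antoniuk, Grzesik, Prorok and Ruci\'nski had obtained this for the paths of length three and four.

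For $\min_i e(G_i)$ and the path of length four, the same authors found the asymptotic maximum for $k\in\{5,6,9\}$ and conjectured its value for all $k\ge4$. We prove their conjecture for every $k$ other than $4$, $7$ and $10$.
\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_k$ be graphs on one vertex set, and think of the edges of $G_i$ as having color~$i$. A copy of a graph $F$, or a walk, is \emph{rainbow} if its edges can be given pairwise distinct colors, each edge belonging to the graph of its color. Among all collections of $k$ graphs on $n$ vertices with no rainbow $F$, let $ex_k^{\sm}(n,F)$ be the largest value of $\sum_i e(G_i)$, and let $ex_k^{\min}(n,F)$ be the largest value of $\min_i e(G_i)$. As usual, $ex(n,F)$ is the ordinary Tur\'an number and $P_m$ is the path on $m$ vertices.

Both parameters were recently studied for $P_5$ by Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR}. We extend their results in both versions.

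\subsection{Results on the $\sm$ version}

Suppose that $F$ has $\ell\le k$ edges. One may take $\ell-1$ complete graphs and leave the others empty, or take $k$ copies of one $F$-free graph. Hence
\begin{equation}\label{eq:lower}
ex_k^{\sm}(n,F)\ge\max\left\{(\ell-1)\binom n2,\ k\cdot ex(n,F)\right\}.
\end{equation}
Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} proved that this is an equality for cliques. For $F\in\{P_4,P_5\}$ it was shown in \cite[Theorems 1 and 2]{AGPR} that $ex_k^{\sm}(n,F)\le\frac{\ell-1}2\,n\max\{k,n-1\}$. Our first theorem gives this bound, in a sharper form, for all trees.

\begin{theorem}\label{thm:sum}
Let $F$ be a tree with $\ell\ge1$ edges, and let $n>\ell$ and $k\ge\ell$.
\begin{itemize}
\item[(i)] If $k\le n-1$, then $ex_k^{\sm}(n,F)=(\ell-1)\binom n2$.
\item[(ii)] If $k\ge n$, then
\[
k\cdot ex(n,F)\le ex_k^{\sm}(n,F)\le(\ell-1)\binom n2+(k-n+1)\,ex(n,F)\le\frac{\ell-1}2\,kn,
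\]
with equality throughout when $\ell$ divides $n$.
\end{itemize}
\end{theorem}

The difference between the lower bound and the first upper bound in (ii) does not depend on $k$. For $3\nmid n$ and $P_4$, or $4\nmid n$ and $P_5$, this improves the bounds of~\cite{AGPR}.

Part (i), applied to $n-1$ equal graphs, is the Erd\H os--S\'os conjecture. That conjecture was proved in 2026 by GPT-6 Astra (see \cite[Appendix B.4]{AB}), and the argument was simplified by Riordan and Scott~\cite{RS} and by Frederickson~\cite{Fr}. Our proof follows the version in~\cite{RS}. What we add is that a random color is attached to each vertex of the random ordering.

\subsection{Results on the $\min$ version}\label{sec:resmin}

Im, Kim, Lee and Seo~\cite{IKLS} proved that the \emph{rainbow Tur\'an density}
\[
\pi_k^{\min}(F)=\lim_{n\to\infty}ex_k^{\min}(n,F)\Big/\binom n2
\]
exists, and that it is at most $(\ell-1)/k$ for a bipartite graph with $\ell\le k$ edges. Babi\'nski and Grzesik~\cite{BG} determined $\pi_k^{\min}(P_4)$ for every $k$. For $P_5$ the value was known only for $k\in\{5,6,9\}$ \cite[Theorem 4]{AGPR}.

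The conjecture of~\cite{AGPR} says that $\pi_k^{\min}(P_5)$ is always given by one of three constructions. Construction~I concerns only $k\in\{4,7\}$. We recall the other two.

\smallskip
{\bf Construction II.} Take $\lceil k/3\rceil$ disjoint sets of equal size, and make each a clique in at most three colors. This gives $\pi_k^{\min}(P_5)\ge\lceil k/3\rceil^{-2}$.

\smallskip
{\bf Construction III.} Take disjoint, possibly empty, sets $A_1,\dots,A_k,Z_1,\dots,Z_k$. Let $G_i$ consist of a clique on $A_i$, a clique on $Z_i$, and all edges between $Z_i$ and $A_1\cup\dots\cup A_k$. The three inner vertices of a rainbow $P_5$ would lie in a single set $A_i$, so there is no such path. To choose the sizes, put
\[
y_A(r)=\sqrt{A^2+1-r^2}-A\qquad(A\ge0,\ 0\le r\le1).
\]
Let $s$ of the sets $A_i$ have relative size $1$, let one have relative size $r$, and let the others be empty. Put $A=s+r$, and give $Z_i$ the relative size $y_A(r_i)$, where $r_i$ is that of $A_i$. This gives $\pi_k^{\min}(P_5)\ge\gamma_k^{-2}$, where
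\begin{equation}\label{eq:gamma}
\gamma_k=\min\big\{s+r+y_{s+r}(r)+(k-s-1)\,y_{s+r}(0):\ s\in[k-1],\ 0\le r\le1\big\}.
\end{equation}

The conjecture names Construction II for $k\in\{5,6,8,9,11,12\}$, and Construction III for $k=10$ and $k\ge13$. Our main result confirms it apart from three values of $k$.

\begin{theorem}\label{thm:min}
We have
\[
\pi_k^{\min}(P_5)=\begin{cases}
\lceil k/3\rceil^{-2}&\text{if}\quad k\in\{5,6,8,9,11,12\},\\
\gamma_k^{-2}&\text{if}\quad k\ge13.
\end{cases}
\]
Moreover, $\pi_k^{\min}(P_5)\le 9/(k+1)^2$ for $k\in\{4,7,10\}$.
\end{theorem}

The proof does not use the three known cases. The exact values for $k\in\{4,7,10\}$ remain open.

\subsection{Walks}

We use one outside result. By \cite[Theorem 4.4]{IKLS}, in the form applied in~\cite{AGPR}, the density $\pi_k^{\min}(P_5)$ does not change if we forbid all rainbow walks of length four instead of only rainbow copies of $P_5$.

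It is also shown in~\cite{IKLS} that the rainbow Tur\'an density of a tree is the solution of a finite polynomial optimization problem. The types of Section~\ref{sec:types} are an explicit form of such a reduction for $P_5$, which we prove directly.

\subsection{Organization of the paper}

Theorem~\ref{thm:sum} is proved in Section~\ref{sec:sum} and Theorem~\ref{thm:min} in Section~\ref{sec:min}. The two sections are independent. Section~\ref{sec:rem} discusses the three open cases.

\section{Maximizing the sum}\label{sec:sum}

The main case is that of exactly $n-1$ colors.

\begin{theorem}\label{thm:sum1}
Let $F$ be a tree with $\ell\ge1$ edges. If graphs $G_1,\dots,G_{n-1}$ on the same $n\ge2$ vertices contain no rainbow $F$, then $\sum_ie(G_i)\le(\ell-1)\binom n2$.
\end{theorem}

\begin{proof}
Order the vertices as $v_0,\dots,v_{n-1}$ and the colors as $c_1,\dots,c_{n-1}$, uniformly at random and independently. We regard the outcome $\pi$ as the vertex $v_0$ followed by the sequence of pairs $(v_j,c_j)$, $j\in[n-1]$. Call the $j$th pair \emph{active} if $v_0v_j\in E(G_{c_j})$. The expected number of active pairs is
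\[
d=\sum_ie(G_i)\Big/\binom n2 .
\]

A set of pairs \emph{carries} a rooted tree $R$ if there is a rainbow copy of $R$ with root $v_0$ whose other vertices and whose colors all occur in these pairs. Let $f_R(\pi)\ge0$ be the length of the shortest initial segment that carries $R$. If there is none, put $f_R(\pi)=n-1$. Let $b_R(\pi)$ be the number of active pairs among the first $f_R(\pi)$.

\begin{claim}\label{cl:perm}
Every rooted tree $R$ satisfies $\EE\, b_R\le e(R)$.
\end{claim}

\begin{proof}
We use induction on $e(R)$. If $e(R)=0$, then $b_R=0$.

\smallskip
{\bf Case 1:} The root has degree one. Let $R'$ be obtained by deleting the root and making its neighbor the new root. Suppose that the $j$th pair of $\pi$ is active and $j>f_{R'}(\pi)$, so that the first $j-1$ pairs carry $R'$. Exchange $v_0$ and $v_j$, leaving all colors in place, and call the result $\pi'$. In $\pi'$ the $j$th pair is still active. The first $j$ pairs of $\pi'$ carry $R$, because $c_j$ is not used on the copy of $R'$. Thus $j\ge f_R(\pi')$. The map $(\pi,j)\mapsto(\pi',j)$ is injective, so
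\[
d-\EE\, b_{R'}\le\EE\,|\{j\ge f_R:\text{the $j$th pair is active}\}|\le d-\EE\, b_R+1 .
\]
Hence $\EE\, b_R\le\EE\, b_{R'}+1\le e(R)$.

\smallskip
{\bf Case 2:} The root has degree at least two. Write $R=R_1\cup R_2$, where $R_1$ and $R_2$ share only the root and each has an edge. Split the sequence of pairs of $\pi$ as $BC$, where $B$ has length $f_{R_1}(\pi)$. Let $\pi'$ consist of $v_0$, then $C$, then $B$ reversed. Reading $\pi'$ from its end, we recover $B$ as the shortest segment carrying $R_1$, or as the whole sequence if there is none. So $\pi\mapsto\pi'$ is a bijection.

If a nonempty initial segment $C'$ of $C$ carries $R_2$, then $BC'$ carries $R$, since $B$ and $C'$ share no vertex and no color. Therefore each of the first $f_R(\pi)$ pairs of $\pi$ lies in $B$ or among the first $f_{R_2}(\pi')$ pairs of $\pi'$. It follows that $b_R(\pi)\le b_{R_1}(\pi)+b_{R_2}(\pi')$, and we take expectations.
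\end{proof}

Let $R$ be $F$ with a leaf deleted, rooted at the neighbor of that leaf. An active pair in a position after $f_R(\pi)$ would complete a rainbow $F$. Hence $d=\EE\, b_R\le\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The lower bounds are given by~\eqref{eq:lower}. For the upper bound in (i), add empty graphs and apply Theorem~\ref{thm:sum1}. Applying (i) to $n-1$ equal graphs gives $ex(n,F)\le(\ell-1)n/2$, which is the last inequality in (ii). Disjoint copies of $K_\ell$ show that $ex(n,F)=(\ell-1)n/2$ when $\ell$ divides $n$.

For the middle inequality in (ii) we use the nesting argument of~\cite{KSSV}. Replacing two of the graphs by their union and their intersection preserves the total number of edges and creates no rainbow $F$. We may therefore assume that $G_1\supseteq\dots\supseteq G_k$. Then $G_i$ is $F$-free for every $i\ge\ell$, so each of $G_n,\dots,G_k$ has at most $ex(n,F)$ edges. Theorem~\ref{thm:sum1} bounds the first $n-1$ graphs.
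\end{proof}

\section{Maximizing the minimum}\label{sec:min}

Fix $k\ge4$. A \emph{system} consists of graphs $G_1,\dots,G_k$, with loops allowed, on a finite vertex set with nonnegative weights $\mu(v)$, subject to two conditions. There is no rainbow walk of length four, and for every color $i$,
\[
e_i:=\sum_{(u,v):\ uv\in E(G_i)}\mu(u)\mu(v)\ge1 ,
\]
where the sum is over ordered pairs. Let $w_k$ be the infimum of the total weight of a system.

Suppose that $k$ graphs on $n$ vertices have at least $m$ edges each and no rainbow walk of length four. Giving each vertex the weight $(2m)^{-1/2}$ produces a system, so $2m\le n^2/w_k^2$. Thus $\pi_k^{\min}(P_5)\le w_k^{-2}$. Since $w_k\ge w_{k-1}$, Theorem~\ref{thm:min} follows from Constructions II and III together with the next statement.

\begin{theorem}\label{thm:w}
We have $w_k\ge\gamma_k$ for $k\ge13$, and $w_k\ge(k+1)/3$ for $k\in\{4,5,7,8,10,11\}$.
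\end{theorem}

We first describe an extremal system. The argument then depends on the weight of its \emph{hubs}, the vertices that meet at least four colors.

\subsection{Types}\label{sec:types}

A \emph{type} $v$ consists of a nonempty set $S(v)$ of colors, called its \emph{spectrum}, and a family $P(v)$ of pairs of colors of one of two kinds.
\begin{itemize}
\item For a \emph{star}, $P(v)$ consists of all pairs containing one color of $S(v)$, the \emph{center}.
\item For a \emph{triangle}, $P(v)$ consists of the three pairs inside a triple $\tau$ with $|\tau\cap S(v)|\ge2$. We say that $v$ \emph{has triangle $\tau$}.
\end{itemize}
Two types $u,v$, possibly equal, are \emph{joined in color $i$} if $i\in S(u)\cap S(v)$ and
\begin{equation}\label{eq:join}
ij\in P(u)\ \text{ for all } j\in S(v)\setminus\{i\},\qquad ij\in P(v)\ \text{ for all } j\in S(u)\setminus\{i\}.
\end{equation}
The resulting graphs on the set of types have no rainbow walk of length four. Indeed, its middle vertex $v$ would have two disjoint pairs in $P(v)$.

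\begin{observation}\label{ob:fit}
Let $S\ne\emptyset$, and let $\mathcal P$ be an intersecting family of pairs, each of which meets $S$. Then $\mathcal P\subseteq P(v)$ for some type $v$ with spectrum $S$, unless $\mathcal P$ consists of at least three pairs through one color outside $S$.
\end{observation}

\begin{proof}
Either $\mathcal P$ is a triangle, and then two of its colors are in $S$, or its pairs have a common color. If some common color is in $S$, which we may assume when $|\mathcal P|\le1$, take a star. Two pairs through a color outside $S$ lie in a triangle with two colors in $S$.
\end{proof}

Let $V_i$ be the set of types whose spectrum contains $i$, and let $C_i$ be the set of stars with center $i$. For a triple $\tau$, let $B_\tau$ be the set of types whose spectrum is contained in $\tau$.

\begin{lemma}\label{lem:ext}
There is a weighting $\mu$ of the types, of total weight $w_k$, such that $e_i=1$ for every color $i$ and $\mu(B_\tau)\le1$ for every triple $\tau$.
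\end{lemma}

\begin{proof}
Take any system and discard its isolated vertices. Let $S(v)$ be the set of colors at a vertex $v$. Let $\mathcal P(v)$ be the family of color pairs of the rainbow walks of length two starting at $v$. This family is intersecting, and every edge satisfies \eqref{eq:join} with $\mathcal P$ in place of $P$.

Assign a type to $v$ by Observation~\ref{ob:fit}. In the exceptional case, where the pairs pass through a color $c\notin S(v)$, assign the star with center $c$ and spectrum $S(v)\cup\{c\}$. No edge is lost in this case either. A neighbor $u$ of $v$ in color $i$ has $S(u)\subseteq\{i,c\}$, and $\mathcal P(u)$ contains two pairs $ij,ij'$ with $j,j'\notin S(u)$. So $u$ receives a star with center $i$.

Thus $w_k$ is the minimum total weight of a weighting of the types with all $e_i\ge1$. It is attained by compactness. Among the optimal weightings choose one that minimizes $\sum_i\mu(V_i)$.

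Suppose that $e_i>1$. Pick $v\in V_i$ of positive weight, if possible not a star with center $i$ and at least four colors, and put $S'=S(v)\setminus\{i\}$. If $S'=\emptyset$, we can decrease $\mu(v)$, a contradiction. Otherwise we find a type $v'$ with spectrum $S'$ that keeps all edges of colors other than $i$ between $v$ and types of positive weight. Observation~\ref{ob:fit}, applied to the pairs of $P(v)$ that meet $S'$, provides $v'$ unless $v$ is a star with center $i$ and at least four colors. In that case every type of positive weight in $V_i$ has at least four colors. The neighbors of $v$ of positive weight in a color $j\ne i$ then have spectrum $\{j\}$, and any star with spectrum $S'$ will do. Moving a little weight from $v$ to $v'$ contradicts the choice of $\mu$. Hence $e_i=1$.

Finally, delete $B_\tau$ and all edges with colors in $\tau$, and add a vertex of weight $1$ with a loop in each color of $\tau$. The result is a system, so $\mu(B_\tau)\le1$.
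\end{proof}

From now on we fix this weighting and write $w=w_k$. We name the types as follows.
\begin{center}
\begin{tabular}{l|l|l}
spectrum & stars & triangles\\\hline
$\{i\}$ & $L_i$, of weight $l_i$ & \\
$\{i,j\}$ & $X_{ij}$ (center $i$), of weight $x_{ij}$ & $D$-types, of total weight $\delta$\\
three colors & $Y$-types & $T_\tau$ (spectrum and triangle $\tau$), of weight $t_\tau$;\\
 & & all others are $E$-types\\
at least four colors & star hubs & triangle hubs, of total weight $h$
\end{tabular}
\end{center}
Let $a_i$ be the weight of the star hubs with center $i$, and put
\[
l=\sum_il_i,\qquad a=\sum_ia_i,\qquad A=a+h .
\]
Any two members of $C_i$ are joined in color $i$, and $T_\tau$ has a loop in each color of $\tau$. So $e_i=1$ gives
\begin{equation}\label{eq:basic}
\mu(C_i)\le1\le\mu(V_i),\qquad t_\tau^2+t_\sigma^2\le1\quad\text{for distinct intersecting triples }\tau,\sigma .
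\end{equation}
The next observation and \eqref{eq:basic} will be used constantly, often without reference.

\begin{observation}\label{ob:adj}
Let $u$ and $v$ be joined in color $i$.
\begin{itemize}
\item[(a)] If $v$ is a star with center $j\ne i$, then $S(u)\subseteq\{i,j\}$. If $v$ has triangle $\tau$, then $u\in B_\tau$ when $i\in\tau$, and $u=L_i$ otherwise.
\item[(b)] If $|S(v)|\ge3$, then either $u\in C_i$, or $|S(v)|=3$ and $u$ has triangle $S(v)$.
\item[(c)] If $u$ and $v$ are joined in more than one color, then neither is a hub, and if $v$ is a star, then $|S(u)|=2$. They are joined in more than two colors only if $u=v=T_\tau$ for some $\tau$.
\end{itemize}
\end{observation}

\begin{proof}
Parts (a) and (b) restate \eqref{eq:join}. By (b), the color of an edge from a hub is the center of the other end. If $v$ is a star, one of the colors joining it to $u$ is not its center, and (a) applies. So three colors require two triangles, and by (a) these colors form the triangle and the spectrum of both.
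\end{proof}

In particular, two hubs are joined in color $i$ only if both lie in $C_i$. Also, a triangle hub is joined by single edges, and only to the types $L_i$ and to stars of total weight at most $1$.

\subsection{Many star hubs}

We start with a property of Construction III.

\begin{observation}\label{ob:gamma}
If $A\ge1$ and $r_1,\dots,r_k\in[0,1]$ satisfy $\sum_ir_i\le A$, then $A+\sum_iy_A(r_i)\ge\gamma_k$.
\end{observation}

\begin{proof}
Taking $s=k-1$ and $r=1$ in \eqref{eq:gamma} gives $\gamma_k\le k$, so assume that $A<k$. The function $y_A$ is decreasing and concave, with $y_A(1)=0$. Hence the sum is smallest when $\lfloor A\rfloor$ of the $r_i$ equal $1$, one equals $A-\lfloor A\rfloor$, and the others vanish.
\end{proof}

\begin{lemma}\label{lem:many}
If $a\ge2$, then $w\ge\gamma_k$.
\end{lemma}

\begin{proof}
Call a type \emph{middle} if it has two or three colors. The middle types have total weight $w-A-l$. Let $\Pi_i$ be the part of $e_i$ coming from ordered pairs with at least one middle member. Then
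\begin{equation}\label{eq:Pi}
1=e_i\le a_i^2+l_i^2+2Al_i+\Pi_i .
\end{equation}
We claim that $\sum_i\Pi_i\le2A(w-A-l)$.

Rank the middle triangles highest, the middle stars next, and all other types lowest. Charge each ordered pair counted in some $\Pi_i$ to its member of higher rank, or to its first member if the ranks are equal. Suppose that $v$ is middle and is joined to $u$ in $m$ colors. Per unit of its own weight, $v$ pays $2m\mu(u)$ if $u$ has lower rank, $m\mu(u)$ if the ranks are equal, and nothing otherwise. By Observation~\ref{ob:adj}, the total payments per unit of weight are bounded as follows.
\begin{itemize}
\item The type $T_\tau$ pays at most $3\mu(B_\tau)\le3$.
\item A $D$-type with triangle $\tau$ pays at most $4\mu(B_\tau)\le4$.
\item An $E$-type with triangle $\tau$ pays at most $2\mu(u)$ for each neighbor $u$. Its neighbors lie in $B_\tau\cup\{L_g\}$, where $g$ is its color outside $\tau$. So it pays at most $4$.
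\item A middle star pays at most $2\mu(u)$ for each neighbor $u$ that is a star or a triangle hub, and nothing for the others. The stars joined to $X_{ij}$ lie in $C_i\cup C_j$. The stars joined to a $Y$-type with center $i$ and spectrum $\tau$ lie in $C_i\cup B_\tau$. So a middle star pays at most $4+2h$.
\end{itemize}
Since $4+2h\le2a+2h=2A$, the claim follows.

Put $m_i=l_i+\Pi_i/(2A)$. By \eqref{eq:Pi} we have $m_i^2+2Am_i\ge1-a_i^2$, that is, $m_i\ge y_A(a_i)$. Therefore
\[
w\ge A+\sum_im_i\ge A+\sum_iy_A(a_i)\ge\gamma_k,
\]
by Observation~\ref{ob:gamma}.
\end{proof}

\subsection{Few star hubs}

For real $\beta$ let $\alpha(\beta)=\beta+\sqrt{\beta^2+1}$. This function is positive, increasing and convex. It satisfies $\alpha(\beta)=2\beta+1/\alpha(\beta)$ and $y_A(0)=1/\alpha(A)$. Put
\[
b(A)=\max\{3,\ A+2,\ \alpha(A)\}.
\]
Thus $b(A)$ equals $3$ on $[0,1]$, equals $A+2$ on $[1,\sqrt3]$, and equals $\alpha(A)$ for $A\ge\sqrt3$.

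\begin{lemma}\label{lem:few}
If $a\le2$, then $w\ge A+\big(k-\min\{A,2\}\big)/b(A)$.
\end{lemma}

The proof replaces the quadratic quantities $e_i$ by linear ones, using the following claim.

\begin{claim}\label{cl:share}
Let $K$ be a set of types, and let $\beta_v$, $v\in K$, be real numbers. If $e\le1$ and $e\le\mu(K)^2+2\sum_{v\in K}\mu(v)\beta_v$, then $e\le\sum_{v\in K}\mu(v)\alpha(\beta_v)$.
\end{claim}

\begin{proof}
We may assume that $m=\mu(K)>0$. Let $\beta$ be the weighted mean of the $\beta_v$. By convexity it suffices to show that $e\le m\,\alpha(\beta)$. If $m\le1/\alpha(\beta)$, then $e\le m(m+2\beta)\le m\,\alpha(\beta)$. Otherwise $e\le1<m\,\alpha(\beta)$.
\end{proof}

We also need, for $\beta\ge0$, the function
\[
\theta(\beta)=\max_{0\le z\le2}\Big(1-\frac z2\Big)\alpha(\beta+z)=
\begin{cases}\frac14\big((\beta+2)^2+1\big)&\text{if}\quad\beta\le\sqrt3,\\ \alpha(\beta)&\text{if}\quad\beta\ge\sqrt3.\end{cases}
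\]
To check the formula, substitute $p=\alpha(\beta+z)$. The expression becomes $p(1+\beta/2)-(p^2-1)/4$, which peaks at $p=\beta+2$, and the constraint $z\ge0$ reads $p\ge\alpha(\beta)$. The function $\theta$ is convex, its slope is at least $1$, and $\alpha(\beta)\le\theta(\beta)\le b(\beta)$.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $A_0=\min\{A,2\}$, so that $0\le A_0-a\le h$. Choose $\phi\in[0,1]$ with $2(1-\phi)h=A_0-a$, and put $\psi=A-A_0/2$. Then $\phi h=\psi-a/2$.

The ordered pairs consisting of a triangle hub and a type other than the $L_i$ contribute at most $2h$ to $\sum_ie_i$. Let $e_i'$ be $e_i$ with the contribution of these pairs multiplied by $\phi$. Then $e_i'\le1$ and
\begin{equation}\label{eq:eprime}
\sum_ie_i'\ge k-A_0+a .
\end{equation}

Fix a color $i$. The \emph{guests} of color $i$ are the $Y$-types in $V_i$ whose center is not $i$. Let $z$ be their total weight. Obtain $K$ from $V_i$ by removing the guests and all hubs outside $C_i$. By Observation~\ref{ob:adj}, every edge of color $i$ has an end in $K$, and the edges leaving $K$ are of three kinds:
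\begin{itemize}
\item a guest is joined only to $L_i$, to types $X_{ij}$ and to $D$-types;
\item a star hub with center $j\ne i$ is joined only to $L_i$ and $X_{ij}$;
\item a triangle hub is joined only to $L_i$, to types $X_{ij}$ and to $Y$-types with center $i$.
\end{itemize}
Inside $K$, the types $X_{ji}$ are not joined to the hubs with center $i$. Consequently $e_i'\le\mu(K)^2+2\sum_{v\in K}\mu(v)\beta_v$, with $\beta_v$ as in this table.
\[
\begin{array}{c|c|c|c|c|c|c}
v&L_i&X_{ij}&X_{ji}&Y\text{-type}&D\text{-type}&\text{other}\\\hline
\beta_v&A+z&a_j+\phi h+z&-a_i&\phi h&z&0\\
\text{share}&\theta(A)&\theta(a_j+\phi h)&\alpha(-a_i)&\alpha(\phi h)&\theta(0)&1
\end{array}
\]
Give each $v\in K$ the share in the last row, and give each guest the share $1/2$. If $z\le2$, then Claim~\ref{cl:share} and $e_i'\le1$ yield
\[
e_i'\le\Big(1-\frac z2\Big)\sum_{v\in K}\mu(v)\alpha(\beta_v)+\frac z2 .
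\]
If $z>2$, then $e_i'\le z/2$. In both cases $e_i'$ is at most the weighted sum of the shares in color~$i$.

Now add up the shares of each type over all colors. A star hub gets $1$ and a triangle hub gets nothing. The type $L_i$ gets $\theta(A)\le b(A)$, a $D$-type gets $5/2$, and the types $T_\tau$ and the $E$-types get $3$. A $Y$-type gets $\alpha(\phi h)+1\le\theta(\psi)+1$. Since $\alpha(-x)\le1-x/2$ on $[0,1]$, the type $X_{ij}$ gets
\[
\theta(a_j+\phi h)+\alpha(-a_j)\le\theta\Big(\psi+\frac{a_j}2\Big)+1-\frac{a_j}2 .
\]
As $\theta$ has slope at least $1$, the last two totals are at most $\theta(\psi+\frac12)+\frac12$.

This quantity is at most $b(A)$. For $A\le1$ it is at most $\theta(1)+\frac12=3$. On $[1,2]$ it is convex in $A$, with values $3$ and $\frac{61}{16}$ at the ends, so it is at most $A+2$. For $A\ge2$ it equals $\theta(A-\frac12)+\frac12\le\theta(A)$.

Thus every type that is not a hub gets at most $b(A)$. By \eqref{eq:eprime},
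\[
k-A_0+a\le a+b(A)(w-A),
\]
as required.
\end{proof}

\subsection{Few hubs}

Put $\Omega=3w-k$. For $A\le1$, Lemma~\ref{lem:few} says that $\Omega\ge2A$. We now show that $\Omega$ cannot be small unless the colors split into triples.

\begin{lemma}\label{lem:gap}
If $A\le1$ and $3\nmid k$, then $\Omega\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\Omega<1$, so that $A<1/2$. Let $d(v)$ be the total weight of the neighbors of $v$, each counted once for every color joining it to $v$.

\begin{claim}\label{cl:deg}
Every type $v$ other than the $T_\tau$ has $d(v)\le2$.
\end{claim}

\begin{proof}
Obtain $U_i$ from $V_i$ by removing the hubs outside $C_i$, and let $u_i=\mu(U_i)$. Let $h_i$ be the sum of $\mu(u)\mu(v)$ over triangle hubs $u$ and types $v\ne L_i$ joined to $u$ in color $i$. Then $\sum_ih_i\le h$. With
\[
f_i=Al_i+\sum_ja_jx_{ij}+h_i
\]
we have $1=e_i\le u_i^2+2f_i$. Hence $\eps_i:=u_i+2f_i-1\ge0$. Counting the colors of each type gives
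\[
\sum_iu_i=3(w-A)-2l-\delta-\sum_{i,j}x_{ij}+a .
\]
Summing the $\eps_i$, we obtain
\begin{equation}\label{eq:waste}
1>\Omega\ge\sum_i\eps_i+2a+h+(2-2A)\,l+\delta+\sum_{i,j}(1-2a_j)\,x_{ij}.
\end{equation}
All terms on the right are nonnegative, and $2-2A\ge1$. We go through the types, and in each case except the first we bound $d(v)$ by $1+\Omega$.

\smallskip
\emph{A $D$-type} with triangle $\tau$ has $d(v)\le2\mu(B_\tau)\le2$.

\emph{The type $L_1$} has $d(v)\le u_1+A\le1+\eps_1+A$.

\emph{A triangle hub} has $d(v)\le1+l$.

\emph{A star hub} with center $1$ is joined, by single edges, only to members of $U_1$ and to the $L_j$. So $d(v)\le1+\eps_1+l$.

\emph{The type $X_{12}$} has degree at most $u_1+a_2+h$ in color $1$, and at most $l_2+\delta+x_{12}+x_{21}$ in color $2$. Since $u_1\le1+\eps_1-2a_2x_{12}$ and $x_{21}\le1$,
\[
d(v)\le1+\eps_1+(a_2+2a_1)+h+l_2+\delta+(1-2a_2)x_{12}+(1-2a_1)x_{21}.
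\]

\emph{A $Y$-type} with center $1$ and spectrum $\{1,2,3\}$ has degree at most $u_1+h$ in color $1$. In the other two colors together it has degree at most $l_2+l_3+\delta+x_{21}+x_{31}$. Since $x_{21}+x_{31}\le\mu(B_{\{1,2,3\}})\le1$,
\[
d(v)\le1+\eps_1+2a_1+h+l+\delta+(1-2a_1)(x_{21}+x_{31}).
\]

\emph{An $E$-type} $v$ may be taken to have spectrum $\{1,2,4\}$ and triangle $\{1,2,3\}$. Its neighbors are $L_4$ and members of $B_{\{1,2,3\}}$. A neighbor joined to $v$ in two colors has triangle $\{1,2,4\}$. It is therefore a $D$-type or the type $v'$ with spectrum $\{1,2,3\}$ and triangle $\{1,2,4\}$. Writing $x=\mu(v')\le1$, we get
\[
d(v)\le1+\delta+x+l_4 .
\]
In color $3$ the type $v'$ is joined only to $L_3$, so $1\le(u_3-x)^2+2l_3x+2f_3$. This implies $1\le u_3-x+2l_3x+2f_3$, and hence $\eps_3\ge x-2l_3$. Now \eqref{eq:waste} gives
\[
\Omega\ge(x-2l_3)+A+(2-2A)l_3+l_4+\delta=\delta+x+l_4+A(1-2l_3).
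\]
It also gives $A+(2-2A)l_3<1$, that is, $l_3<1/2$. So $d(v)\le1+\Omega$.
\end{proof}

Let $q_\tau=d(T_\tau)$. The neighbors of $T_\tau$ other than itself are stars in $B_\tau$, joined to it once, and $D$-types with triangle $\tau$, joined to it twice. Hence $q_\tau\le3t_\tau+2(1-t_\tau)=2+t_\tau\le3$. Since $\sum_v\mu(v)d(v)=k$,
\begin{equation}\label{eq:Omega}
\Omega=\sum_v\mu(v)\big(3-d(v)\big).
\end{equation}
Every term here is nonnegative. By Claim~\ref{cl:deg}, a type $v$ other than the $T_\tau$ contributes at least $\mu(v)$.

Call a triple $\tau$ \emph{heavy} if $q_\tau>2$, and \emph{large} if $t_\tau^2>1/2$. Large triples are heavy, and by \eqref{eq:basic} they are pairwise disjoint. Put
\[
\omega_\tau=t_\tau(3-q_\tau)+\tfrac12(q_\tau-3t_\tau).
\]
Here $q_\tau-3t_\tau$ is the weight of the other neighbors of $T_\tau$, counted with multiplicity. So $B_\tau$ contributes at least $\omega_\tau$ to \eqref{eq:Omega}. Moreover, a star or a $D$-type sends at most two edges in total to two distinct types $T_\tau$ and $T_\sigma$. Therefore $\Omega\ge\omega_\tau+\omega_\sigma$ whenever $\tau\ne\sigma$.

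If $\tau$ is heavy, then $\omega_\tau$ is a linear function of $q_\tau\in[2,2+t_\tau]$. Evaluating it at the two ends gives
\[
\omega_\tau\ge\min\{1-t_\tau/2,\ 1-t_\tau^2\}.
\]
Thus $\omega_\tau\ge1-t_\tau^2$ if $\tau$ is large, and $\omega_\tau\ge1/2$ if $\tau$ is heavy but not large. As $\Omega<1$, at most one triple is heavy but not large. If there is one, call it $\sigma$.

Since $3\nmid k$, some color $c$ lies in no large triple. If $\sigma$ exists and is disjoint from all large triples, we can and do choose $c$ outside $\sigma$ as well.

If $c$ lies in no heavy triple, then every $v\in V_c$ has $d(v)\le2$. So $\Omega\ge\mu(V_c)\ge1$, a contradiction.

Otherwise $c\in\sigma$, and $\sigma$ meets a large triple $\tau$. Every $v\in V_c$ other than $T_\sigma$ has $d(v)\le2$, while $3-q_\sigma\ge1-t_\sigma$. So $V_c$ contributes to \eqref{eq:Omega} at least $\mu(V_c)-t_\sigma^2\ge t_\tau^2$, by \eqref{eq:basic}. The set $B_\tau$ is disjoint from $V_c$ and contributes at least $1-t_\tau^2$. Again $\Omega\ge1$, a contradiction.
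\end{proof}

\subsection{Proof of Theorem~\ref{thm:w}}

With $p=\alpha(A)$ we have $A=(p-1/p)/2$, and so
\begin{equation}\label{eq:p}
A+\frac{k-A}{\alpha(A)}=\frac p2+\frac{2k-1}{2p}-\frac12+\frac1{2p^2}\ge\sqrt{2k-1}-\frac12 .
\end{equation}
By concavity $y_A(r)\ge(1-r)/\alpha(A)$, so \eqref{eq:gamma} and \eqref{eq:p} give $\gamma_k\ge\sqrt{2k-1}-\frac12$. We will also use that
\begin{equation}\label{eq:small}
\min\Big\{\sqrt{2k-1}-\frac12,\ 2\sqrt{k+2}-3\Big\}>\frac{k+1}3\qquad\text{for }4\le k\le11 .
\end{equation}
The left side is concave in $k$, so it is enough to check $k=4$ and $k=11$.

\smallskip
{\bf Case 1:} $A\ge2$. If $a\ge2$, then $w\ge\gamma_k$ by Lemma~\ref{lem:many}. If $a\le2$, then Lemma~\ref{lem:few} gives $w\ge A+(k-2)\,y_A(0)$. This is at least $\gamma_k$, by Observation~\ref{ob:gamma} with $r_1=r_2=1$ and all other $r_i=0$. For $k\le11$ we also have $\gamma_k>(k+1)/3$, by \eqref{eq:small}.

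\smallskip
{\bf Case 2:} $1\le A\le2$. Lemma~\ref{lem:few} gives $w\ge\Phi(A):=A+(k-A)/b(A)$. On $[1,\sqrt3]$,
\[
\Phi(A)=A-1+\frac{k+2}{A+2}\ge2\sqrt{k+2}-3,
\]
and on $[\sqrt3,2]$ the function $\Phi$ is given by \eqref{eq:p}. For $k\le11$ we conclude by \eqref{eq:small}. For $k\ge13$ the function $\Phi$ is decreasing on $[1,2]$, because $(2+\sqrt3)^2<k+2$ and $\alpha(2)^2<2k-1$. Hence $w\ge\Phi(2)=2+(k-2)\,y_2(0)\ge\gamma_k$.

\smallskip
{\bf Case 3:} $A\le1$. Lemma~\ref{lem:few} gives $w\ge k/3$, and Lemma~\ref{lem:gap} gives $w\ge(k+1)/3$ when $3\nmid k$. This settles $k\in\{4,5,7,8,10,11\}$. Taking $s=3$ and $r=0$ in \eqref{eq:gamma} shows that
\[
\gamma_k\le3+(k-3)(\sqrt{10}-3).
\]
The right side is less than $(k+1)/3$ for $k\in\{13,14\}$, and less than $k/3$ for $k\ge15$. So $w\ge\gamma_k$ for all $k\ge13$.

\smallskip
This proves Theorem~\ref{thm:w}, and with it Theorem~\ref{thm:min}. \qed

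\section{The remaining cases}\label{sec:rem}

We have not proved the conjecture of~\cite{AGPR} for $k\in\{4,7,10\}$. The table lists the conjectured values, which are lower bounds by the constructions of~\cite{AGPR}, together with the best upper bounds available from \cite{AGPR,IKLS} and those of Theorem~\ref{thm:min}.
\begin{center}
\begin{tabular}{c|c|c|c}
$k$&conjectured value&earlier upper bound&Theorem~\ref{thm:min}\\\hline
$4$&$0.2649\ldots$&$9/16$&$9/25=0.36$\\
$7$&$0.1154\ldots$&$1/4$&$9/64=0.1406\ldots$\\
$10$&$0.0661\ldots$&$1/9$&$9/121=0.0743\ldots$
\end{tabular}
\end{center}
In these three cases the conjectured constructions have $\Omega=3w-k$ between $1$ and $2$. The estimate $d(v)\le1+\Omega$ behind Claim~\ref{cl:deg} then no longer keeps the degrees below $2$, and this is where our argument stops.

\end{document}
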